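\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1} :}
\allowdisplaybreaks

\title{\bf Classification of Shape Invariant Systems\\
in Discrete Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shape invariance condition for difference Schr\"odinger operators is
solved without an ansatz. The potential function is assumed to be rational in
the coordinate and the parameter, or reflection symmetric and rational in their
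exponentials, and the energy is assumed to be a non-constant (Laurent)
polynomial. Every such system is obtained from a Hamiltonian of the Askey
scheme by finitely many Darboux transformations in terms of virtual states.
Thus the sinusoidal coordinate and the Wilson and Askey-Wilson forms are
consequences of shape invariance. For non-resonant parameters the deformations
of the Wilson and Askey-Wilson systems are exactly the multi-indexed ones, built
from six types of virtual states. The classification also contains cyclically
twisted forms of shape invariance.
\end{abstract}

\section{Introduction}

Odake and Sasaki \cite{os30} derived Casoratian identities for the Wilson and
Askey-Wilson polynomials and traced them to two properties of the underlying
Hamiltonians, shape invariance and discrete symmetry. The same properties
produce the exceptional and multi-indexed deformations \cite{os17,os27,odake},
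which are again shape invariant. This raises a basic question about discrete
quantum mechanics \cite{os24}: are there shape invariant systems unrelated to
the Askey scheme? Here we show that, for potential functions of rational type
with polynomial energies, there are none.

For differential operators the question goes back to Infeld and Hull \cite{ih}
and Gendenshtein \cite{gen}. The classical lists are complete under
restrictions on the parameter dependence \cite{ih,bgm}, and the deformations
found in \cite{quesne,os25} showed that these restrictions matter. For
difference operators, Miller \cite{miller} developed the factorisation method.
Spiridonov and Zhedanov \cite{sz} obtained the Askey-Wilson family from a
separation of variables in the discrete-time Toda lattice. Odake and Sasaki
\cite{os14} obtained the Askey scheme from a given sinusoidal coordinate. These
works start from an ansatz, and the multi-indexed systems lie outside it. The
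closest structure theorem is that of Garc\'ia-Ferrero, G\'omez-Ullate and Milson
\cite{ggm}. It concerns differential operators, and it assumes polynomial
eigenfunctions of almost all degrees. We assume nothing about the
eigenfunctions, or about the number and position of the singularities.

The proof regards the coordinate and the parameter as two directions of one
lattice. Each singularity of the potential then moves along a curve. The formal
solutions at infinite energy show that a singularity is either harmless or a
stationary pole of one special kind, and that such a pole forces a reflection
symmetry. This determines an undeformed Hamiltonian, to which the given one is
then connected. The local analysis is a form of singularity confinement
\cite{grp}, and it uses the valuation bookkeeping for recurrences developed by
Abramov and van Hoeij \cite{abr,hoeij}. The reflection is extracted by the
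argument of Serret's theorem on equivalent continued fractions. The last step
adapts a finite-dimensional eigenvector argument known for differential
operators \cite{chalykh,obl,ggm}.

The plan of the paper is the following. Section two recalls shape invariance
and virtual states. Section three is the main part. The classification is
stated in \S\,\ref{sec:thm}, the singularities are analysed in
\S\,\ref{sec:sing}, the undeformed system is constructed in \S\,\ref{sec:bare},
and the Darboux transformations are derived in \S\,\ref{sec:darb}. Section four
makes the result explicit for the Wilson and Askey-Wilson cases. Section five
contains a summary and comments.

\section{Shape Invariance and Virtual States}

\subsection{Basic formulation}

We rescale the coordinate of \cite{os30}, writing $x$ for $ix/\gamma$, so that
$e^{\gamma p}$ becomes the shift $T:x\mapsto x+1$. The parameters run along a
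line $\boldsymbol\lambda+a\boldsymbol\delta$. We put $B=\kappa^aV$ and
$D=\kappa^aV^*$, and we treat them as independent functions. With the ground
state factored out, the Hamiltonian is
\begin{equation}
 H=B(x;a)(T-1)+D(x;a)(T^{-1}-1)+\ve(a).
 \label{H}
\end{equation}
Shape invariance \cite{os24} is the pair of equations
\begin{align}
 B(x;a)D(x;a)&=B(x-\hf;a+1)D(x+\hf;a+1),\label{si1}\\
 B(x-\hf;a)+D(x+\hf;a)-\ve(a)&=B(x;a+1)+D(x;a+1)-\ve(a+1).\label{si2}
\end{align}
The energy levels are $\ve(a+n)$. A {\em shape invariant system} will mean a
solution $(B,D,\ve)$ with non-zero $B,D\in\K$, in one of two settings.
\begin{itemize}
\item {\em Rational case}: $\K=\C(x,a)$, and $\ve$ is a non-constant polynomial
in $a$.
\item {\em Trigonometric case}: $\K=\C(z,t)$, where $z=q^x$, $t=q^{a/L}$,
$0<q<1$ and $L$ is a positive integer. The energy $\ve$ is a non-constant
Laurent polynomial in $t$, and $D(x;a)=B(-x;a)$.
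\end{itemize}
All the undeformed systems of \cite{os30}, and the multi-indexed systems of
\cite{os27}, are of this kind. We write $F$ for $\C(a)$ or $\C(t)$. In the
trigonometric case, `rational in $x$' means rational in $z$, and `$x=\infty$'
means both $z=0$ and $z=\infty$. An element of $F$ of the form
$\rho(a+1)/\rho(a)$ is called a {\em coboundary}. Note that $-1$ is not one.

\subsection{The linear system}

Let $S_\pm$ be the shifts $(x,a)\mapsto(x\pm\hf,a+1)$, so that
$T=S_+S_-^{-1}$. Multiply the wave functions by a solution of $TP=BP$. In this
{\em monic gauge} $H$ becomes
\[
 \hat H=T+b+cT^{-1},\qquad b=\ve-B-D,\qquad c(x)=B(x-1)D(x).
\]
Equations \eqref{si1}--\eqref{si2} say that
\begin{equation}
 \hat H-\ve=(1-DT^{-1})(T-B),\qquad S_+\hat H-\ve=(T-B)(1-DT^{-1}),
 \label{fact}
\end{equation}
where $S_+\hat H$ has shifted coefficients. They are the compatibility
conditions of
\begin{equation}
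 S_+\psi=T\psi-B\psi,\qquad S_+\psi-D\,S_-\psi=(E-\ve)\psi ,
 \label{lin}
\end{equation}
and \eqref{lin} implies $\hat H\psi=E\psi$. For $\Psi=(\psi,T\psi)^t$ and any
element $g=S_+^{k_+}S_-^{k_-}$ of the lattice we have $g\Psi=U_g\Psi$. The
matrices $U_T$ and $U_{S_\pm}$ are polynomial in $E$, and
\begin{equation}
 \det U_T=Tc,\qquad \det U_{S_+}=-(E-\ve)B,\qquad \det U_{S_-}=-(E-\ve)/D.
 \label{dets}
\end{equation}

The Riccati equation $y+b+c/T^{-1}y=E$ has two solutions in $\K((E^{-1}))$,
\[
 y^+=E+\cdots,\qquad y^-=(Tc)E^{-1}+\cdots .
\]
They are continued fractions. The coefficients of $y^+$ are polynomials in
$T^{-j}b$, $T^{-j}c$ $(j\ge0)$, and those of $y^-$ are polynomials in $T^jb$,
$T^jc$ $(j\geq1)$. By uniqueness the two lines spanned by $(1,y^\pm)^t$ are
invariant:
\[
 U_g(1,y^\pm)^t=\mu_g^\pm\,(1,gy^\pm)^t,\qquad
 \mu_g^+=E^{k_+}\bigl(1+O(E^{-1})\bigr).
\]

\subsection{Virtual states}

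A {\em virtual state} is a function $\theta\in\K$ such that the line spanned by
$(1,\theta)^t$ is invariant at a constant energy $E_0\in\C$:
\begin{equation}
 \theta+b+c/T^{-1}\theta=E_0,\qquad
 (\theta-B)\,S_+\theta=\theta\,T(\theta-B).
 \label{virt}
\end{equation}
It is the ratio $T\psi/\psi$ of a seed solution. This is the algebraic content
of the virtual states of \cite{os27}.

Let $\hat H'$ be the Darboux partner of $\hat H$ under $T-\theta$, and put
$B'=B\,T(\theta-B)/(\theta-B)$. Then \eqref{virt} gives
\[
 (T-B')(T-\theta)=(T-S_+\theta)(T-B).
\]
Hence $T-B'$ intertwines $\hat H'$ and $S_+\hat H'$. Its kernel is the image of
the ground state, so it has energy $\ve$. Therefore $\hat H'$ factorises as in
\eqref{fact}. Thus {\em a Darboux transformation in terms of a virtual state
preserves \eqref{si1}--\eqref{si2}, with the same $\ve$}.

\section{Classification of Shape Invariant Systems}

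\subsection{Statement}
\label{sec:thm}

The converse of the last remark is our main result.

\begin{thm}
Let $(B,D,\ve)$ be a shape invariant system. After a translation of $x$ in the
rational case, or a change $(z,q)\to(z^k,q^k)$ in the trigonometric case, there
are $\Xi\in\K$ and a shape invariant system $(B^0,D^0,\ve)$ with
\begin{equation}
 \frac{B}{B^0}=\frac{\Xi(x-\hf;a)}{\Xi(x+\hf;a)}
 \frac{\Xi(x+1;a+1)}{\Xi(x;a+1)},\qquad
 \frac{D}{D^0}=\frac{\Xi(x+\hf;a)}{\Xi(x-\hf;a)}
 \frac{\Xi(x-1;a+1)}{\Xi(x;a+1)},
 \label{Xi}
\end{equation}
and with the following two properties.

{\rm(1)} The zeros of $B^0$ and $D^0$ lie on lines, and their dependence on $x$
is one of the following, where $N$ is a polynomial:
\begin{align*}
 {\rm W}:&\quad B^0=\frac{N(x)}{2x(2x+1)},\quad D^0(x)=B^0(-x),\quad
 \deg N=4\text{ or }3;\\
 {\rm H}:&\quad B^0,D^0\text{ are polynomials of degree}\le2,\quad
 \deg(B^0-D^0)\le1;\\
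 {\rm AW}:&\quad B^0=\frac{N(z)}{(1-z^2)(1-qz^2)},\quad D^0(x)=B^0(-x),\quad
 \deg N\le4 .
\end{align*}

{\rm(2)} Up to a translation of $x$, the system $(B,D,\ve)$ is obtained from
$(B^0,D^0,\ve)$ by finitely many Darboux transformations in terms of virtual
states.
\end{thm}

Type W consists of the Wilson and continuous dual Hahn operators. Type H
consists of the operators of continuous Hahn, Meixner-Pollaczek and Charlier
form. Type AW consists of the Askey-Wilson operator and its reductions with
parameters $0$ or $\infty$. A {\em line} is given by a linear equation in
$x,a$, or by a binomial equation in $z,t$.

\subsection{Singularities}
\label{sec:sing}

The lattice permutes the irreducible curves in the $(x,a)$ plane, or in the
$(z,t)$ torus. A curve with non-trivial stabiliser is a line, and its stabiliser
is generated by one element $S_+^{k_+}S_-^{k_-}$. The line is {\em vertical}
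($x$ constant) if $k_+=k_-$, and {\em horizontal} ($a$ constant) if $k_+=-k_-$.

The functions $B$ and $D$ have no zeros or poles on horizontal lines. Indeed, by
\eqref{si1} the order of $c$ is the same on all the lines $a=a_0+n$, $n\in\Z$,
so it is zero. If $B$ or $D$ is not a unit on one of these lines, then exactly
one of them has a pole there, and so does $b$. But $b$ is regular for $n\ll0$,
and by \eqref{si2} regularity of $B,D$ on one line gives regularity of $b$ on
the next.

Now fix a curve which is not horizontal. Let $\cO$ be its completed local ring
and $\xi$ a local parameter. For a vertical line we take $\xi=x-x_0$ or
$z/z_0-1$, so that $\cO=F[[\xi]]$. We use the following terms.
\begin{itemize}
\item Elements $s$ of the lattice are {\em sites}. The value of $f\in\K$ at $s$
is $sf\in\cO[\xi^{-1}]$.
\item A {\em row} is a coset of $T^{\Z}$, ordered from left to right.
\item A site is {\em bad} if $B$ or $D$ is not a unit there. A {\em window}
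$[s_1,s_2]$ is a finite interval of a row containing its bad sites well inside.
The other sites are {\em far}.
\end{itemize}
Let $M$ be the product of the matrices $U_T$ from $s_1$ to $s_2$. Let $u$, $v$,
$e$ be the sums of the orders of $B$, $D$, $c$ along the row. Then $e=u+v$ is
the order of $\det M$. By \eqref{si1}, $e$ is the same for all rows.

\begin{prop}\label{local}
Every row is of one of the following two kinds.

{\rm(i)} $M$ has entries in $\cO[E]$, and $u,v\ge0$. If $e=0$, the first moment
of the orders of $c$ along the row is zero.

{\rm(ii)} The curve is vertical, $\xi M\in GL_2(\cO[E])$, and $u=v=-1$. There is
a reflection $x\mapsto2x_*-x$ of the row with $D(x)=B(2x_*-x)$. A solution of
$H\psi=E\psi$ which is regular on the far left is regular on the far right, and
modulo $\xi$ it takes equal values at mirror far sites. On the far left, the
value of $S_+D/B$ at $\xi=0$ is a coboundary.
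\end{prop}

A row of the second kind is called a {\em defect}. For the proof put
\[
 \Lambda=\cO((E^{-1})),\qquad r=\frac1{y^+-y^-}.
\]
At far left sites $y^+\in\Lambda$, whereas $r$ may have poles in $\xi$. Let
$d\ge0$ be the supremum of the pole orders of the coefficients of $r$ at $s_1$.
The proof has three steps.

\step{first step} {\em If $d=0$ then {\rm(i)} holds. If $d=1$ and the curve is
vertical, then {\rm(ii)} holds, apart from its last assertion.}

Let $\val$ be the least order in $\xi$ of the coefficients of an element of
$\Lambda[\xi^{-1}]$. It is additive, because $\Lambda/\xi\Lambda$ is a field.
Let $\psi^+$ be the solution along the row with $\Psi^+(s_1)=(1,y^+)^t$, and let
$\psi^-$ be the one with $\Psi^-(s_2)=(1,y^-)^t$. Both take values in
$\Lambda[\xi^{-1}]$. Their Casoratian $\cW=\psi^-T\psi^+-\psi^+T\psi^-$
satisfies
\[
 \cW(s_2)=\det M\cdot\cW(s_1),\qquad
 \Psi^-(s_1)/\cW(s_1)=(r,\,ry^+-1)^t .
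\]
The last vector has valuation $-d$. Transporting it to $s_2$ shows that
$1/\cW(s_1)\in\Lambda[\xi^{-1}]$. So $\cW(s_2)$ and its inverse both lie in
$\Lambda[\xi^{-1}]$. Both have leading coefficient $1$ in $E$, hence valuation
$\le0$. It follows that
\begin{equation}
 \cW(s_2)\text{ is a unit of }\Lambda .
 \label{unit}
\end{equation}

Write $M=\xi^\sigma(M_0+O(\xi))$ with $M_0\ne0$. Modulo $\xi$, the series
$y^+(s_1)$ and $y^-(s_2)$ are non-terminating continued fractions, so they are
irrational in $E$. No non-zero polynomial matrix annihilates the corresponding
vectors. Therefore
\begin{equation}
 \val\Psi^+(s_2)=\sigma,\qquad \val\Psi^-(s_1)=\sigma-e,\qquad
 \val\cW(s_1)=-e ,
 \label{vals}
\end{equation}
and so $\sigma=-d$.

Let $d=0$. Then $M$ is regular. At $E=\ve$ it maps $(1,B)^t$ at $s_1$ to
$(1,B)^t$ at $s_2$, with a factor of order $u$. Hence $0\le u\le e$. Suppose
$e=0$. The solution with $\psi(s_1-1)=0$, $\psi(s_1)=1$ gives monic polynomials
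$\psi(s_2),\psi(s_2+1)\in\cO[E]$ which are coprime modulo $\xi$. By Schur's
formula \cite[\S\,6.71]{szego} their resultant is
$\pm\prod_{j\ge1}c(s_1+j)^j$, the product running up to $s_2$. It is a unit, so
the first moment vanishes.

Let $d=1$. By \eqref{unit} and \eqref{vals}, $M_0$ maps the line
$(1,y^+(s_1))^t$ to the line $(1,y^-(s_2))^t$ modulo $\xi$. The latter is
irrational, so $M_0$ has rank two. Thus $e=-2$ and $\det M_0\in F^\times$.
Putting $E=\ve$ gives $u=v=-1$. In the gauge \eqref{H} the transfer matrix
therefore lies in $GL_2(\cO[E])$.

We stay in this gauge and reduce modulo $\xi$. The polynomial solutions form a
free $F[E]$-module of rank two. Evaluation at the $j$-th far site on the left,
or on the right, is a primitive linear form $\ell_j$, or $\ell_j'$, on it. The
normalised solutions $\psi^\pm$ have become proportional; call them $\psi$. Fix
a non-zero polynomial solution $\phi$. The degrees in $E$ of $\ell_j(\psi)$ and
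$\ell_j'(\psi)$ drop by one with each step in $j$. For large $j$ the Casoratian
gives
\[
 \deg\ell_j(\psi)+\deg\ell_j(\phi)=\deg\det(\psi,\phi)-1,
\]
and likewise for $\ell_j'$. Choose $j_0$ with
$\deg\ell'_{j+j_0}(\psi)=\deg\ell_j(\psi)$. Then the polynomial
$\det(\ell_j,\ell'_{j+j_0})$ has negative degree, so it vanishes. The two forms
differ by a factor in $F$. This factor is $1$, because the constant function is
a solution at $E=\ve$.

All solutions are thus symmetric under a reflection of the row. Comparing the
equations at mirror sites gives $D(x)=B(2x_*-x)$ at infinitely many points,
hence identically.

\step{second step} {\em If the curve is not vertical, then $d=0$.}

The row vector $r(-y^-,1)=(1,0)+r(-y^+,1)$ is dual to $(1,y^+)^t$ and
annihilates $(1,y^-)^t$. Consider sites far to the left of all bad sites. There
$U_g$ is invertible over $\Lambda$. Taking polar parts in the transformation law
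of this row vector gives
\begin{equation}
 gr\equiv\gamma_g\,r\pmod\Lambda,\qquad
 \gamma_g=\frac{(\mu_g^+)^2}{\det U_g}.
 \label{polar}
\end{equation}
Here $\gamma_g$ is a unit of $\Lambda$ of degree $k_+-k_-$ in $E$.

If the stabiliser is trivial, there are finitely many bad sites. Then $r$ is
regular on every row without bad sites, and \eqref{polar} carries this to all
far left sites. If the curve is a line, take for $g$ the generator of its
stabiliser. Then $g$ is an automorphism of $\cO$, so it preserves the degree in
$E$ of the polar part of $r$. Since $k_+\neq k_-$, the polar part is zero.

\step{third step} {\em If the curve is vertical, then $d\le1$.}

Take $g=G=S_+S_-$, which only shifts $a$ by $2$. Write
\[
 \gamma_G=\gamma_0\exp\sum_{n\ge1}\gamma_nE^{-n},\qquad
 \gamma_0=\frac{S_+D}{B},\qquad
 \mu_G^+=E\exp\sum_{n\ge1}f_nE^{-n}.
\]
In the rational case, let $\Res$ be the coefficient of $a^{-1}$ in the expansion
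at $a=\infty$. In the trigonometric case, choose one of the ends $t=0,\infty$ at
which $\ve$ is unbounded, and let $\Res$ be the constant term there. In both
cases $\Res$ annihilates the differences $Gf-f$. Far enough to the left, these
expansions can be specialised in $x$ term by term.

We first show that
\begin{equation}
 \Res\gamma_n=0\qquad(n\ge1).
 \label{res0}
\end{equation}

In the rational case $\ve$ is a polynomial, so by \eqref{dets} it suffices to
show $\Res f_n=0$. The poles of $f_n$, as a function of $a$, lie on curves which
are neither vertical nor horizontal. For such a curve $d=0$. Hence the solution
$\psi^+$ of \eqref{lin}, normalised on the far left, is a unit of $\Lambda$ at
every far site of every row. A long column of sites $G^j$ joins two such sites,
and the product of $\mu_G^+$ along it is the ratio of the two values of
$\psi^+$. So $\sum_jG^jf_n$ is regular on the curve. The residues of $f_n$
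therefore add up to zero along each $G$-orbit, and $\Res f_n=0$.

In the trigonometric case, let $\Gamma$ satisfy $S_+\Gamma=-B\Gamma$ and
$S_-\Gamma=-\Gamma/D$. If $\psi$ solves \eqref{lin}, then so does
$(\psi/\Gamma)(-x)$. This gives $\mu_G^-(x)=\mu_G^+(-x)/\gamma_0(x)$. Since
$\gamma_G=(\mu_G^+/\mu_G^-)\,Gr/r$, the coefficient $\gamma_n$ equals
$f_n(x)-f_n(-x)$ up to a difference. From $T\mu_G^+/\mu_G^+=Gy^+/y^+$ we see
that $\Res f_n$ is $T$-invariant, hence constant. This proves \eqref{res0}.

Now suppose $d>0$. Take the leading coefficient $\rho$ of the polar part of $r$,
first in $E$ and then in $\xi$. By \eqref{polar}, $G\rho=\gamma_0|_{\xi=0}\,\rho$.
So $\gamma_0|_{\xi=0}$ is a coboundary, which is the last assertion of (ii).
Next, \eqref{si1} gives
\begin{equation}
 \frac{\gamma_0(x+\hf;a)}{\gamma_0(x;a)}
 =\frac{B(x;a)D(x+\hf;a)}{B(x;a+1)D(x+\hf;a+1)} .
 \label{gam}
\end{equation}

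In the rational case a coboundary tends to $1$ as $a\to\infty$. Hence $B$ and
$D$ have the same degree $\omega$ in $a$, and by \eqref{gam} $\gamma_0\to1$ for
generic $x$. If $\omega\le0$, then \eqref{si2} gives $\ve(a+1)-\ve(a)\to0$, which
is excluded. So $\omega>0$, and \eqref{gam} gives
$\Res\log\gamma_0=-4\omega x+\text{const}$.

In the trigonometric case \eqref{si2} shows that $B$ and $D$ grow like
$q^{\omega a}$, with $\omega\ne0$, at the chosen end. Then \eqref{gam} gives
$\gamma_0\to\text{const}\cdot z^{-4\omega}$. In both cases
\begin{equation}
 \Res\,\partial_\xi\log\gamma_0\big|_{\xi=0}=-4\omega\ne0 .
 \label{res1}
\end{equation}

Write the polar part as $\sum_k\rho_k(E)\xi^{-k}$. Suppose that $E^{-n}$ is the
first order at which a multiple pole occurs. Multiplication by a power of $\xi$
preserves \eqref{polar}, so we may assume that this pole is double. Then
$\rho_2=AE^{-n}+\cdots$ with $GA=\gamma_0A\neq0$, and $\rho_k=o(E^{-n})$ for
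$k\ge3$. With all functions taken at $\xi=0$, the coefficient of $\xi^{-1}$ in
\eqref{polar} reads
\[
 G\rho_1=\gamma_G\,\rho_1+(\partial_\xi\gamma_0)AE^{-n}+o(E^{-n}).
\]

If $\rho_1=A'E^{-n}+o(E^{-n})$, then $\partial_\xi\log\gamma_0=(G-1)(A'/A)$.
This contradicts \eqref{res1}. Otherwise $\rho_1=A'E^{-n'}+\cdots$ with $n'<n$
and $GA'=\gamma_0A'\neq0$, so $A/A'$ is a non-zero constant. Divide the equation
by $\gamma_G\rho_1$, take logarithms, and read off the coefficient of
$E^{n'-n}$. We find that $\gamma_{n-n'}+(A/A')\,\partial_\xi\log\gamma_0$ is a
difference. This contradicts \eqref{res0} and \eqref{res1}. So $d\le1$, and
Proposition~\ref{local} is proved. \qed

\subsection{The undeformed system}
\label{sec:bare}

We first normalise the defects. In the rational case, two different reflections
would make $B$ invariant under a translation. Then $B$ would be constant in $x$,
and there would be no defect. So all defects have the same centre, which we move
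to $x_*=0$.

In the trigonometric case $B$ depends on $z$. Otherwise $B=D$, and
\eqref{si1}--\eqref{si2} would make $\ve$ constant. We replace $z$ by the highest
power $z^k$ of which $B$ is a function. The reflection of a defect, composed
with $z\mapsto z^{-1}$, is a scaling of $z$ which preserves $B$. It is therefore
the identity.

Thus the defects lie on $x\in\hf\Z$, or on $z\in\pm q^{\Z/2}$, and if there is
one then $D(x)=B(-x)$.

\begin{prop}\label{bare}
There is a $\Xi\in\K$ for which \eqref{Xi} defines a shape invariant system
$(B^0,D^0,\ve)$ with property {\rm(1)} of the Theorem. It has the same numbers
$e$, $u$, $v$ on every row as $(B,D,\ve)$. In the trigonometric case a defect
exists.
\end{prop}

\step{first step} {\em Construction of $\Xi$.}

Give the site $S_+^{k_+}S_-^{k_-}$ the label $k_+$. We have $c=D\cdot T^{-1}B$
and $S_+c=BD$. So a zero of $B$ produces zeros of $c$ with equal labels in two
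consecutive rows. A zero of $D$ produces zeros whose label increases by one.
Hence the first moment $\mathsf m$ of the orders of $c$ increases by $v$ from
one row to the next.

We define a model divisor for $c$ as follows.
\begin{itemize}
\item In case (i) with $e>0$, put $e$ points at the labels
$\lfloor(\mathsf m+j)/e\rfloor$, $0\le j<e$. Their sum is $\mathsf m$, and they
occupy at most two adjacent sites, which characterises them. Since
$0\le v\le e$, each point stays or moves up by one in passing to the next row.
So they come from {\em effective} divisors for $B$ and $D$ satisfying
\eqref{si1}.
\item In case (i) with $e=0$, take the zero divisor. This includes all curves
other than lines.
\item On a defect, take the divisor of $c$ belonging to $B=1/(2x(2x+1))$, or to
$B=1/\bigl((1\mp z)(1\mp q^{1/2}z)\bigr)$, with $D(x)=B(-x)$.
\end{itemize}
On each row the model has the same sum and first moment as the divisor of $c$.
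For $e=0$ this is Proposition~\ref{local}(i). For a defect it follows from
$c(x)=c(1-x)$. The difference of the two divisors is therefore the second
difference of a finitely supported function on each row. So there is a
$\Xi\in\K$ such that
\[
 c^0=c\,\frac{\Xi(x-\hf)^2}{\Xi(x+\hf)\,\Xi(x-\tfrac32)}
\]
has the model divisor.

Define $B^0,D^0$ by \eqref{Xi}. They satisfy \eqref{si1}, and
$c^0=D^0\,T^{-1}B^0$. Since $B^0/T^{-1}B^0=S_+c^0/c^0$, their divisors are the
ones just constructed. Moreover
\begin{equation}
 B/B^0=T\rho/\rho,\qquad \rho=\Xi(x;a+1)/\Xi(x-\hf;a),
 \label{rho}
\end{equation}
where $\rho$ has degree zero at $x=\infty$. A similar formula holds for $D$.
Hence
\begin{equation}
 B/B^0,\ D/D^0=
 \begin{cases}1+O(x^{-2})&\text{(rational case)},\\
 1+o(1)&\text{(trigonometric case)}.\end{cases}
 \label{asym}
\end{equation}
In the rational case the two coefficients of $x^{-2}$ add up to $-\deg_x\Xi$,
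which does not depend on $a$.

The model divisor respects reflections. If $D(x)=B(-x)$, then $D^0(x)/B^0(-x)$
has no zeros or poles, so by \eqref{asym} it equals $1$.

\step{second step} {\em Behaviour at $x=\infty$.}

Let $n$ be a multiple of a suitable integer. Then $S_+^n$ moves each line factor
of $B^0$ along its own row, and it multiplies monomials in $z,t$ by integer
powers of $q$. By \eqref{rho}, $S_+^nB/B=T\rho_n/\rho_n$ for some $\rho_n\in\K$.
Transport the ground state at $a+n$ back to $a$ by \eqref{lin}. This gives a
non-zero {\em rational} eigenfunction of $H$ with eigenvalue $\ve(a+n)$.

A rational solution is regular at all far sites, and its poles inside the
windows have bounded order. So these infinitely many independent eigenfunctions
have a common denominator, and their degrees at $x=\infty$ are unbounded.

To leading order, $H-\ve$ sends $x^\nu$ to $J(\nu)x^{\nu+k}$ for some integer
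$k$, where $J$ is a non-zero polynomial with $J(0)=0$. In the trigonometric case
read $z$ for $x$ and a Laurent polynomial in $q^\nu$ for $J$. If $k>0$, all the
degrees would be roots of $J$. If $k<0$, all the eigenvalues would equal $\ve$.
Hence $k=0$. We put $I(\nu)=\ve+J(\nu)$. By \eqref{asym} the operator $H^0$ has
the same non-constant function $I$.

In the rational case $k=0$ means $B+D=O(x^2)$ and $B-D=O(x)$, with one of the
two bounds attained. In the trigonometric case it means that $B$ and $D$ are
bounded. The only poles of $B^0,D^0$ are those of the model defects, so we
obtain the forms W, H and AW.

In the trigonometric case without defects, $B^0$ and $D^0$ would be equal and
independent of $z$, hence constant by \eqref{si1}. The limit $z\to\infty$ of
\eqref{si2} would then make $\ve$ constant. So a defect exists.

\step{third step} {\em $B^0,D^0$ satisfy \eqref{si2}.}

Let $\Phi$ be the difference of the two sides of \eqref{si2} for $B^0,D^0$. By
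\eqref{asym} and the sentence after it, $\Phi$ vanishes at $x=\infty$. Without
defects it has no poles, and we are done.

With defects, $\Phi$ is even. It has at most simple poles, at a centre ($x=0$,
or $z=\pm1$) and at the two points half a step away. An even function has no
simple pole at a centre. The other two residues vanish if
$\gamma_0^0=S_+D^0/B^0$ takes the value $1$ at the centre.

By \eqref{si1}, $\gamma_0^0(x)\gamma_0^0(-x)=1$, so this value is $\pm1$. By
\eqref{gam} and \eqref{Xi}, it differs by a coboundary from the value of
$\gamma_0$ at a far left site. The latter is a coboundary by
Proposition~\ref{local}(ii). Since $-1$ is not a coboundary, the value is $1$.
Thus $\Phi=0$. \qed

\subsection{Derivation of the Darboux transformations}
\label{sec:darb}

It remains to prove part (2) of the Theorem. Proposition~\ref{local} now applies
to $H^0$ as well. The two systems have the same defects, with the same
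reflections. We use common windows, symmetric on the defects, outside which
$\rho$ of \eqref{rho} is a unit.

Let $\eta=x$ if there is no defect. Otherwise let $\eta=x^2$ or $z+z^{-1}$. Let
$w$ be a polynomial in $\eta$ over $F$ which vanishes to sufficiently high order
on the windows of the finitely many singular $T$-orbits. Let $j$ be its degree
in $x$ or $z$. On the solutions of $H^0\psi=E\psi$, the operator $H^nw$ reduces
to
\[
 H^nw\equiv X_n+X_n'\,T,\qquad X_n,X_n'\in\K[E].
\]

\step{first step} {\em The $X_n,X'_n$ have a common denominator.}

On a row we have
\begin{equation}
 (X_n,X_n')(s)=\sum_{s'}H^n(s,s')\,w(s')\,\ell(s',s).
 \label{sum}
\end{equation}
Here the row vector $\ell(s',s)$ expresses a solution of $H^0\psi=E\psi$ at $s'$
through its values at $s$ and $s+1$. In the monic gauge, the matrix elements of
the powers of the Hamiltonian are generated by the Green's function
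\begin{equation}
 \sum_{n\ge0}\hat H^n(s,s')\,E'^{\,-n-1}
 =\frac{\psi^+(\min(s,s'))\,\psi^-(\max(s,s'))}{\cW(s')}\bigg|_{E=E'} .
 \label{green}
\end{equation}
By \eqref{unit}, all factors in \eqref{sum} have poles of order bounded
independently of $n,s,s'$. This settles the sites $s$ in a window. The terms
with $s'$ in a window vanish to high order, by the choice of $w$. So let $s$ and
$s'$ be far.

In case (i) we use the monic gauge for both operators, which replaces $w$ by
$\rho w$. By \eqref{vals} the Green's function is regular. It vanishes to order
$e$ when $s'$ is to the left of the window and $s$ is to the right. The vector
$\ell(s',s)$ is regular except in that same situation, where its pole has order
at most $e$. So every term is regular.

In case (ii) we use the gauge \eqref{H}. Then $\ell(s',s)$ is regular, and
modulo $\xi$ both $\ell(s',s)$ and $w(s')$ are even in $s'$. The denominator in
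\eqref{green} becomes $B(s')\cW(s')$. With $\psi^\pm$ normalised to valuation
zero, it is $\xi$ times a unit. Modulo $\xi$, the solutions $\psi^\pm$ are
proportional and even.

For any two solutions, $B\cW$ satisfies the same first order equation
$B(s')\cW(s')=D(s')\cW(s'-1)$. For a regular basis, which is even modulo $\xi$,
this equation and $D(x)=B(-x)$ show that $B\cW$ is odd modulo $\xi$. Hence
$H^n(s,s')$ has at most a simple pole, and its residue is odd in $s'$. The
residues cancel in \eqref{sum}.

\step{second step} {\em The $X_n,X_n'$ have bounded degree in $x$.}

Let $k$ be an algebraic closure of $F(E)$. At $x=\infty$ the Riccati equation
\[
 B^0(y-1)+D^0\bigl(1/T^{-1}y-1\bigr)=E-\ve
\]
has two distinct Laurent series solutions $y_1,y_2$ over $k$. If $B^0,D^0$ grow
quadratically, then $y_i=1+\nu_i/x+\cdots$ with $I(\nu_i)=E$. In the other
rational cases, $B^0y_i$ and $D^0/T^{-1}y_i$ are $O(x)$. In the trigonometric
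case they are $O(1)$ at each end.

Let $T\psi_i=y_i\psi_i$, and let $f$ be a Laurent series of degree at most $j$.
We have
\[
 \frac{H(f\psi_i)}{\psi_i}=f\,\frac{H\psi_i}{\psi_i}
 +By_i\,(Tf-f)+\frac{D}{T^{-1}y_i}\,(T^{-1}f-f).
\]
By \eqref{asym} this again has degree at most $j$ in each case. So
$X_n+X_n'y_i$ has degree at most $j$ for $i=1,2$ and all $n$. This bounds the
degrees of $X_n$ and $X_n'$.

\step{third step} {\em The equation $H^0\psi=E\psi$ is irreducible over $k$.}

Suppose that $\theta=T\psi/\psi$ is rational. Its total order is zero on every
row without bad sites. So $\theta=C\,\theta_0\,Tf/f$, where $C\in k$, $f$ is
rational, and $\theta_0$ is defined over the algebraic closure $\bar F$.

In the rational case, divide $\theta$ by its leading term. The coefficient of
$x^{-1}$ then lies in $\bar F$. For $y_1$ and $y_2$, however, it is $\pm\nu$
plus an element of $\bar F$, where $I(\nu)=E$. This is a contradiction.

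In the trigonometric case there is a defect, so Proposition~\ref{local}(ii)
gives $\theta(x)\theta(-x-1)=1$. The leading coefficients of $\theta$ at $z=0$
and $z=\infty$ then have their ratio and their product in $\bar F$. But the
leading coefficients of $y_1,y_2$ depend on $E$. This is again a contradiction.

By Schur's lemma, a non-zero intertwiner from $H^0-E$ to another second order
equation is invertible, and it is unique up to a scalar.

\step{fourth step} {\em Existence of an intertwiner.}

Put $E=I(\nu)$ and work over $F(\nu)$, or over $F(q^\nu)$. By the first two
steps, the operators $H^nw$ span a finite-dimensional space modulo $H^0-E$. Left
multiplication by $H$ acts on this space.

Let $\psi_1=x^\nu(1+\cdots)$ be the formal solution of $H^0\psi=E\psi$, with
$z^\nu$ in the trigonometric case. Let $\lambda(X)$ be the coefficient of
$x^{\nu+j}$ in $X\psi_1$. Then $\lambda(w)\ne0$ and
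$\lambda(HX)=I(\nu+j)\lambda(X)$. Hence $I(\nu+j)$ is an eigenvalue of $H$ on
this space. An eigenvector is a non-zero intertwiner from $H^0-I(\nu)$ to
$H-I(\nu+j)$.

The same argument with $H^0$ in place of $H$ gives an intertwiner from
$H^0-I(\nu)$ to $H^0-I(\nu+j)$. It is invertible by the third step. Composing,
we obtain an intertwiner from $H^0-E$ to $H-E$, where now $E=I(\nu+j)$. Its
field of constants is finite over $F(E)$, so expansion in a basis gives an
intertwiner over $F(E)$. In the monic gauge it is an invertible matrix $Y$ over
$\K(E)$ with
\[
 (TY)\,U_T^0=U_T\,Y .
\]

Any common factor or denominator of the entries of $Y$ that involves both $x$
and $E$ would propagate along an infinite $T$-orbit. So we may scale $Y$ to have
coprime entries in $\K[E]$. Since $T\det Y/\det Y\in\K$, the determinant is an
element of $\K$ times a monic polynomial $p(E;a)\in F[E]$.

The first row of $Y$, with $E$ replaced by $\hat H^0$ on the right, is a
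difference operator $\cD=\sum_{j_1\le i\le j_2}d_iT^i$ with
$\hat H\cD=\cD\hat H^0$. Its top coefficient is $T$-invariant, and we normalise
it to $1$. Applying $\cD$ to the two formal solutions at $E=\infty$ shows that
$\deg p=j_2-j_1$.

\step{fifth step} {\em Factorisation into virtual states.}

Both $U_{S_+}Y$ and $(S_+Y)U^0_{S_+}$ intertwine $\hat H^0-E$ with
$S_+\hat H-E$. They therefore differ by a factor $C\in F(E)$. The entries of $Y$
are coprime, so by \eqref{dets} $C$ can have a zero or pole only at $E=\ve$.
Taking determinants, $p(E;a)$ is proportional to $C^2p(E;a+1)$. The degrees show
that $C\in F$, and the top coefficients of $\cD$ show that $C=1$. Hence
$p(E;a+1)=p(E;a)$, that is,
\[
 p\in\C[E].
\]

Let $E_0$ be a root of $p$. The matrix $Y(E_0)$ has rank one, and its kernel is
invariant under $U_T^0$ and $U_{S_+}^0$. The line $(0,1)^t$ is not invariant. So
the kernel is spanned by $(1,\theta)^t$, where $\theta$ is a virtual state.

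The matrix of $T-\theta$ has determinant proportional to $E-E_0$, and it has the
same kernel at $E_0$. It therefore divides $Y$ from the right. The quotient
intertwines the transformed system with $(B,D,\ve)$, for both $T$ and $S_+$, and
its polynomial is $p/(E-E_0)$. After $\deg p$ such steps we reach $p=1$. Then
$j_1=j_2$, and $\cD$ is a power of $T$. The Theorem is proved. \qed

\section{The Wilson and Askey-Wilson Cases}

The Theorem leaves two explicit questions: how the parameters of $H^0$ depend on
$a$, and what its virtual states are.

\subsection{Dependence on the parameter}

Each Hamiltonian of type W, H or AW has as its Darboux partner the same
Hamiltonian with $\boldsymbol\lambda$ replaced by
$\boldsymbol\lambda+\boldsymbol\delta$. So a family $\boldsymbol\lambda(a)$ is
shape invariant exactly when $\boldsymbol\lambda(a+1)$ and
$\boldsymbol\lambda(a)+\boldsymbol\delta$ give the same operator $\hat H$, up to
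an additive constant. The two need not be equal, since they may differ by a
discrete symmetry.

For the Wilson case let $N(x)=\prod_{j=1}^4(a_j+x)$, with $a_j$ affine in $a$.
Put $\hat a_j=a_j-\hf$ and
\[
 s_0=\hf\sum_{j=1}^4\hat a_j,\qquad
 s_i=\hat a_1+\hat a_{i+1}-s_0\quad(i=1,2,3).
\]

\begin{prop}\label{twist}
This family is a shape invariant system if and only if, after a translation of
$a$ and a permutation of $s_1,s_2,s_3$, there is an $m\in\{1,2,3,4\}$ with
\[
 s_0=\frac am,\qquad s_i=\pm\frac{a+i}m\quad(0<i<m),\qquad
 s_i\text{ constant}\quad(i\ge m).
\]
Then $\ve=(a/m+\hf)^2+\text{\rm const}$.
\end{prop}

\begin{proof}
The zeros of $c$ determine the $\hat a_j^{\,2}$. The function $b$ is determined,
up to a constant, by its residue at $x=\hf$, which is proportional to
$\prod_j\hat a_j$. So two Wilson operators agree, up to a constant, exactly when
their $\hat a_j$ differ by a permutation and an even number of sign changes.
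This group acts on the $s_i$ in the same way.

The shift $\boldsymbol\delta$ increases $s_0$ by one and fixes the other $s_i$.
Shape invariance thus means $s(a+1)=\sigma\bigl(s(a)+(1,0,0,0)\bigr)$ for some
$\sigma$ in this group. The critical value $\ve-(s_0+\hf)^2$ of $I(\nu)$ is
unchanged by Darboux steps, so it is constant. Hence $s_0$ is not constant.

On a cycle of $\sigma$ not containing the index $0$, the affine functions $s_i$
are constant. On the cycle containing $0$, of length $m$, we get
$s_0(a+m)=s_0(a)+1$. This gives the stated form. The converse follows by
substitution.
\end{proof}

The usual shape invariance is $m=1$. The other three are twisted. For example,
$m=2$ gives
\[
 B^0=\frac{\bigl((x+\frac a2+\frac34)^2-c_1^2\bigr)
 \bigl((x+\frac14)^2-c_2^2\bigr)}{2x(2x+1)},\qquad
 \ve=\tfrac14(a+1)^2 ,
\]
with arbitrary constants $c_1,c_2$. Cyclic closure conditions of a related kind
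were studied in \cite{svz}.

\subsection{Virtual state wave functions}

For $J\subset\{1,2,3,4\}$, let $\mathfrak t_J$ be the twist $a_j\to1-a_j$ (W),
or $a_j\to q/a_j$ (AW), applied to the indices $j\in J$. Let
$\phi_{\rm v}(x;\boldsymbol\lambda)$ be the eigenfunctions in the notation of
\cite{os30}. We call the parameters {\em non-resonant} if, for distinct indices
$i,j,k,l$,
\begin{align*}
 {\rm W}:&\quad a_j=c_j+\tfrac a2,\qquad
 c_i-c_j,\ \ c_i+c_j-c_k-c_l\notin\Z;\\
 {\rm AW}:&\quad a_j=c_jq^{a/2},\quad c_j\neq0,\qquad
 c_i/c_j,\ \ c_ic_j/(c_kc_l)\notin q^{\Z}.
\end{align*}

\begin{prop}\label{six}
For non-resonant parameters, the systems obtained from the Wilson or
Askey-Wilson system by virtual states are exactly, up to a translation of $x$,
its Darboux-Crum transforms by finitely many distinct seed solutions
\[
 \phi_{\rm v}\bigl(x;\mathfrak t_J(\boldsymbol\lambda)\bigr),\qquad
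 {\rm v}\in\Z_{\ge0},\quad |J|=2 .
\]
\end{prop}

\begin{proof}
These functions are virtual states by \cite{os27} and the symmetry in the $a_j$.
Conversely, let $Y$ be an intertwiner with coprime entries. We show that each
root $E_0$ of $p$ is simple, and that the kernel of $Y(E_0)$ is one of these
states. Then $\cD$, which has order $\deg p$, is the corresponding Casoratian
operator.

Let $\theta=T\psi/\psi$ span the kernel, in the gauge \eqref{H}. By
Proposition~\ref{local}, $\theta(x)\theta(-x-1)=1$. Its total order is $0$ or
$-1$ on the row of each zero of $B^0$, the opposite on the mirror row, and $0$
on all other rows. Hence $\theta=C\,\theta_J\,Tf/f$, with $C$ constant in $x$,
$f$ rational, and
\[
 \theta_J=\prod_{j\in J}\frac{x+1-a_j}{x+a_j}\quad({\rm W}),\qquad
 \theta_J=\prod_{j\in J}\frac{a_j-qz}{q^{1/2}(1-a_jz)}\quad({\rm AW}).
\]
The symmetry of $\psi$ on the rows through the centres lets us take $f$ even and
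$C=\pm1$. The symmetry on the remaining defects gives $C(-1)^{|J|}=1$. For AW it
also gives $C=1$, and for W this follows from $x\to\infty$. So $|J|$ is even.

Conjugation by a solution of $T\psi=\theta_J\psi$ turns $H^0$ into the operator
with parameters $\mathfrak t_J(\boldsymbol\lambda)$, up to constants. Denote its
coefficients by $\tilde B,\tilde D$. Their zeros lie on distinct rows, none of
them a defect. So the equations at the extreme poles of a row show that the
eigenfunction $f$ has no poles. Thus $f$ is the polynomial $P_{\rm v}$. Its
energy is a non-constant function of ${\rm v}+(1-|J|/2)a+\text{const}$. It is
independent of $a$ only if $|J|=2$.

Suppose that $E_0$ is a multiple root. The kernel of $Y$ modulo $(E-E_0)^2$ then
gives a rational solution of the Riccati equation to first order in $E-E_0$.
Differentiating in $E$, we obtain a rational function $K$ with
\[
 \tilde B\,K-\tilde D\,T^{-1}K=P_{\rm v}^2 .
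\]
As before, $K$ has no poles. Since $-K(-x-1)$ solves the same equation, we may
take $K$ odd about $x=-\hf$. Then $P_{\rm v}^2$ lies in the image of the backward
shift operator, which is spanned by the $P_n$ with $n\ge1$ \cite{os30}. But the
coefficient of $P_0$ in $P_{\rm v}^2$ is the norm ratio $h_{\rm v}/h_0$. By the
explicit product formula \cite{kls}, this is non-zero for the twisted
non-resonant parameters. So $E_0$ is simple.
\end{proof}

There are six sets $J$. The multi-indexed systems of \cite{os27} use the
complementary pair $\{1,2\},\{3,4\}$. The other four are relabellings of these,
but the three pairs can be mixed in one Casoratian, and the mixtures are needed
to exhaust the shape invariant deformations.

\section{Summary and Comments}

We have classified the shape invariant systems of discrete quantum mechanics
with rational potential functions and polynomial energies, together with their
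reflection symmetric trigonometric counterparts. Each is a deformation of an
Askey scheme Hamiltonian by virtual states. In particular, the discrete
symmetries behind the Casoratian identities of \cite{os30} are not an
independent input: up to Darboux transformations, they follow from shape
invariance. The spectrum is also constrained. In the rational case $B^0$ and
$D^0$ have total degree at most two in $x,a$, so by \eqref{si2} the energy
$\ve$ is at most quadratic, although its degree was left arbitrary.

Some hypothesis on $\ve$ is necessary. If $\ve$ is constant, then $B=f(x)$,
$D=f(x-\hf)$ solves \eqref{si1}--\eqref{si2} for every $f$. If $\ve$ may have
poles, then $B=1/D=f(a)$, $\ve=f+1/f$ is a solution for every $f$. We have not
classified the solutions with such energies. Nor have we treated the
trigonometric systems without reflection symmetry, which include the
$q$-linear lattice.

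The Theorem holds for resonant parameters as well. There the polynomial $p$ is
not shown to have simple roots, and confluent seeds or continuous parameters
must be allowed for; compare \cite{hi}. Finally, the classification is
algebraic. Self-adjointness requires in addition a suitable parameter range and
the absence of zeros of $\Xi$ in a strip, as discussed in \cite{os27}.

\end{document}
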